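# UTILIZATION THRESHOLDS FOR PERIODIC TRAFFIC IN A CROSSBAR SWITCH

Claude

*Autonomous unpublished manuscript*

We consider an $N\times N$ crossbar switch carrying periodic flows, each packet being due when the next packet of its flow is released. Philp and Liu conjectured that all deadlines can be met whenever no port has utilization above one. We show that this is true if and only if $N\le 2$. For $N\ge4$, the threshold below which utilization guarantees schedulability lies between $1/2$ and $17/18$. If all periods are at least $P$, the capacity that must be given up is of exact order $1/P$ for each fixed $N\ge 8$, and it is at most $\sqrt{8/P}$ for every $N$. Deciding whether traffic of utilization at most one is schedulable is NP-complete.

**1. Introduction.** This paper concerns a crossbar switch operating in discrete time. In each slot, every input can send one packet and every output can receive one. A flow of period $p$ releases a packet every $p$ slots at a fixed input, bound for a fixed output, and that packet must cross the switch before the next is released. The load of a port is the sum of $1/p$ over the flows that use it. A schedule can exist only if every load is at most one. For a single processor this condition is also sufficient, by the theorem of Liu and Layland [9]. Philp and Liu [11] conjectured that it is sufficient for a switch as well; see also [3].

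When all flows share the same release times and deadlines, the conjecture follows from the decomposition of a bipartite multigraph into matchings (cf. Inukai [5]). Giles and Hajek [3] proved it for flows that start together and have nested periods, meaning that each period divides all longer ones. They deduced that loads of at most $1/4$ suffice for arbitrary periods. That is the best general utilization guarantee known to us. We add to it in two directions.

First, we disprove the conjecture for every $N\ge 3$. The failure is robust: it occurs on a $4\times4$ switch at utilizations arbitrarily close to $17/18$, and it persists when all periods are large. Moreover, schedulability is NP-complete to decide for periods in $\{2,3,6\}$. Hardness was known for timetabling with arbitrary availability sets [2], but here the periods dictate those sets.

Second, we raise the general guarantee from $1/4$ to $1/2$, and we obtain guarantees that approach one as the shortest period $P$ grows. These match our counterexamples in their order $1/P$ when the switch size is fixed. They do so uniformly in the switch size when the flows start together and $P$ divides every period. We do not determine the exact threshold, nor the order in $P$ that holds uniformly in $N$ for unrestricted periods.

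The sufficient conditions rest on known tools. One is the Hall theorem of Aharoni and Haxell [1]. Another is the rounding argument of Király, Lau and Singh [8]; a rounding result of this kind was used for switches with deadlines by Jahanjou, Rajaraman and Stalfa [6]. The third is the Birkhoff–von Neumann approach to rate guarantees (see, e.g., [7]), which we combine with a theorem of Tijdeman [12]. Our counterexamples exploit the conflict between coprime periods that is familiar from pinwheel scheduling [4]. In the present model that conflict cannot arise at a single port, and several ports must be coupled to produce it.

Section 2 specifies the model, and Section 3 defines the thresholds. Unschedulable traffic is constructed in Section 4, and the sufficient conditions are proved in Section 5. These are combined in Section 6 to give the main result, Theorem 6.1. Section 7 presents a numerical example. The rounding lemma, the $3\times3$ construction and the hardness proof are in the Appendix.

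1.1. *Notation and terminology.* Slots are numbered $1,2,\ldots$. An *interval* is a finite set of consecutive slots, and its length is its cardinality. For a positive integer $F$, an *$F$-frame* is an interval $\{(k-1)F+1,\ldots,kF\}$ with $k\ge1$. A *port* is an input or an output; input $i$ and output $i$ are different ports. We use two classical theorems of König about a finite bipartite multigraph. Its largest matching and smallest vertex cover have equal size, and its edges can be partitioned into $F$ matchings if all degrees are at most $F$.

**2. Periodic switch model.** A *traffic pattern* is specified by:

(a) a positive integer $N$, the number of inputs and of outputs,

(b) a finite set of flows, each having one input and one output, and

(c) for each flow $f$, an integer period $p_f\ge1$ and an integer offset $o_f\ge0$.

Several flows may join the same two ports. For $k\ge1$, the $k$th packet of flow $f$ has the *window*
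$$\{o_f+(k-1)p_f+1,\ldots,o_f+kp_f\}.$$
The pattern is *synchronous* if all offsets are zero. We write $(i,j,p)$ for a flow from input $i$ to output $j$ with period $p$ and offset zero.

DEFINITION 2.1 (Schedule). A schedule assigns to each packet a slot in its window, in such a way that two packets assigned to the same slot have no port in common. A traffic pattern is schedulable if it has a schedule.

The *load* of a port is $\sum 1/p_f$, summed over the flows using that port. The *utilization* $u$ of the pattern is the largest load.

REMARK 2.1. Windows are finite, and each constraint involves only two packets. By compactness, a pattern is therefore schedulable if every finite set of its packets can be scheduled.

**3. Threshold problem.** The conjecture of Philp and Liu states that every pattern with $u\le1$ is schedulable. We measure its failure as follows.

DEFINITION 3.1 (Utilization thresholds). For positive integers $N$ and $P$, let $\rho(N,P)$ be the supremum of those $r\in[0,1]$ for which every $N\times N$ pattern with all periods at least $P$ and $u\le r$ is schedulable. Define $\hat\rho(N,P)$ in the same way, using only synchronous patterns whose periods are multiples of $P$.

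Clearly $\rho(N,P)\le\hat\rho(N,P)$. Both are nonincreasing in $N$, since ports may be left unused.

REMARK 3.1. Every counterexample in Section 4 is synchronous, while our lower bounds on $\rho$ allow arbitrary offsets. The main theorem therefore holds whether or not offsets are admitted.

**4. Unschedulable traffic.** All patterns in this section are synchronous. Call a 6-frame a *block*, and call the two 3-frames in it its *halves*. The third and fourth slots of a block are *inner*, and the others are *outer*. Each half thus has one inner slot and two outer slots.

Under any schedule, a flow of period 3 uses one slot in each half. A flow of period 2 uses one outer slot in each half and exactly one of the two inner slots. The half containing that inner slot is called the *heavy half* of the flow in the block.

LEMMA 4.1. *Suppose that a port carries a flow $A$ of period 2 and a flow $B$ of period 3. Under any schedule, the following hold in each block:*

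(i) *in the heavy half of $A$, flow $B$ uses an outer slot;*

(ii) *the port carries at most one packet from other flows, and such a packet lies outside the heavy half of $A$.*

PROOF. In its heavy half, $A$ takes the inner slot and one outer slot, so $B$ takes the remaining outer slot. In the other half, $A$ and $B$ take two of the three slots. $\square$

Consider the $4\times4$ pattern displayed below. Rows are inputs and columns are outputs. A number denotes one flow with that period, and a dot denotes no flow. The star denotes a finite collection of flows, whose reciprocal periods have sum $r$.

$$\begin{pmatrix}2&\cdot&\cdot&\star\\ 9&2&\cdot&3\\ \cdot&9&2&3\\ 3&3&\cdot&\cdot\end{pmatrix}\tag{1}$$

LEMMA 4.2. *If $r>5/18$, then the pattern* (1) *has utilization $2/3+r$ and is not schedulable.*

PROOF. The input loads are $1/2+r$, $17/18$, $17/18$ and $2/3$. The output loads are $17/18$, $17/18$, $1/2$ and $2/3+r$. This gives the utilization.

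Suppose that a schedule exists. Let $A_i=(i,i,2)$ for $i=1,2,3$, and let $L_1=(2,1,9)$ and $L_2=(3,2,9)$. Output 4 carries two flows of period 3, so each half of each block contains at most one starred packet.

Lemma 4.1 applies at inputs 2 and 3 and at outputs 1 and 2. By part (ii), a packet of $L_i$ lies outside the heavy half of $A_i$ and outside that of $A_{i+1}$. Hence, in a block containing packets of both $L_1$ and $L_2$, the flows $A_1,A_2,A_3$ have a common heavy half $H$.

By part (i), the flows $(2,4,3)$ and $(3,4,3)$ occupy output 4 in the two outer slots of $H$. In the inner slot of $H$, input 1 is occupied by $A_1$. Thus $H$ contains no starred packet.

An 18-frame consists of three blocks. Each of $L_1$ and $L_2$ sends two packets in it, and these lie in different blocks by part (ii). Some block therefore contains packets of both flows. It follows that each 18-frame contains at most five starred packets. If $T$ is a common multiple of 18 and the starred periods, then $rT$ starred packets must be sent in the first $T$ slots. This gives $r\le5/18$, a contradiction. $\square$

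The next lemma transfers an obstruction to a slower time scale.

LEMMA 4.3. *Given a synchronous $N\times N$ pattern with utilization $u$ and a positive integer $P$, there is a synchronous $2N\times2N$ pattern with the following properties. Its periods are multiples of $P$, its utilization is $1-(1-u)/P$, and it is schedulable if and only if the given pattern is.*

PROOF. Multiply all periods by $P$. For $i=1,\ldots,N$, add $P-1$ copies of $(i,N+i,P)$ and $P-1$ copies of $(N+i,i,P)$. An old port of load $v$ now has load $(P-1+v)/P$, and a new port has load $(P-1)/P$.

In any schedule for the new pattern, the added flows leave each old port one free slot per $P$-frame. Regarding these frames as slots gives a schedule for the given pattern. Conversely, a packet originally scheduled in slot $k$ can be sent in the first slot of the $k$th frame, with the added flows using the other $P-1$ slots. $\square$

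The $3\times3$ switch requires a different construction, which is given in Appendix A.2.

LEMMA 4.4. *There are unschedulable synchronous $3\times3$ patterns with $u<1$ and arbitrarily large shortest period.*

**5. Sufficient conditions.** Offsets are arbitrary in this section unless stated otherwise. By Remark 2.1, it is enough in each proof to schedule a given finite set of packets.

We first use the following case of the theorem of Aharoni and Haxell [1]. Let $\{H_e\}$ be a finite family of finite graphs. Suppose that, for each nonempty set $B$ of indices, $\bigcup_{e\in B}H_e$ has a matching with more than $2(|B|-1)$ edges. Then one can choose an edge from each $H_e$ so that the chosen edges are pairwise disjoint.

THEOREM 5.1. *Every pattern with $u\le1/2$ is schedulable.*

PROOF. Take as vertices all pairs $(v,t)$, where $v$ is a port and $t$ is a slot. For a packet $e$ with ports $v,w$ and window $W_e$, let $H_e$ have the edges $\{(v,t),(w,t)\}$ for $t\in W_e$. A choice of pairwise disjoint edges, one from each $H_e$, is a schedule.

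Fix a set $B$ of packets. For each $e\in B$, give weight $2/|W_e|$ to every edge of $H_e$, adding weights on edges that coincide. The total weight is $2|B|$. Each flow has at most one window containing a given slot, so the weight incident to any vertex is at most $2u\le1$. Every vertex cover of $\bigcup_{e\in B}H_e$ therefore has at least $2|B|$ vertices. This graph is bipartite, so it has a matching with at least $2|B|$ edges, and the cited theorem applies. $\square$

For long periods, it suffices to control the total work at each port in each frame. We use the following special case of a result in [8], whose short proof is included in Appendix A.1.

LEMMA 5.1. *Suppose that each of finitely many packets distributes a unit of weight among finitely many $F$-frames. Suppose also that the packets using any one port place weight at most $F-1$ on any one frame. Then each packet can be assigned to a frame on which it has positive weight, so that each port has at most $F$ packets in each frame.*

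Given such an assignment, the packets in a frame form a bipartite multigraph with degrees at most $F$. They can be split into $F$ matchings, one for each slot. This gives a schedule, provided that each packet placed weight only on frames contained in its window.

THEOREM 5.2. *A pattern is schedulable in each of the following cases:*

(i) *it is synchronous, its periods are multiples of $P$, and $u\le1-1/P$;*

(ii) *its periods are at least $P$, and $u\le1-\sqrt{8/P}$.*

PROOF. Each packet spreads its weight equally over the $F$-frames contained in its window. At most one packet from each flow then places weight on a given frame.

In case (i), take $F=P$. A flow of period $p$ contributes $P/p$ to a frame, so the weight at any port is at most $Pu\le P-1$.

In case (ii), we may assume that $P>8$. Put $s=\sqrt{2/P}$ and $F=\lceil1/s\rceil$. In a window of length $p\ge P$, all but at most $2(F-1)\le sp$ slots belong to frames contained in the window. There are thus at least $(1-s)p/F$ such frames. Since $u\le1-2s\le(1-s)^2$, the weight at any port in any frame is at most
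$$\frac{Fu}{1-s}\le F(1-s)\le F-1.$$
Lemma 5.1 applies in both cases. $\square$

For a switch of fixed size, one can instead choose the sequence of connections in advance. Tijdeman [12] proved that, for any probability vector $(\phi_1,\ldots,\phi_K)$, there is a sequence with values in $\{1,\ldots,K\}$ in which the number of occurrences of $k$ among the first $t$ terms differs from $\phi_kt$ by less than one, for all $k$ and $t$.

THEOREM 5.3. *An $N\times N$ pattern is schedulable in each of the following cases:*

(i) *its periods are at least $P$, and $u\le1-2N^2/P$;*

(ii) *$N\le2$ and $u\le1$.*

PROOF. Let $\Lambda_{ij}$ be the sum of $1/p_f$ over the flows from $i$ to $j$, and take $P=1$ in case (ii). We shall choose a permutation for each slot so that, for all $i,j$,

$$\text{every interval of length }\ell\ge P\text{ has at least }\lfloor\Lambda_{ij}\ell\rfloor\text{ slots connecting }i\text{ to }j.\tag{2}$$

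To see that this suffices, take any finite set of packets from $i$ to $j$. The union of their windows splits into maximal intervals, each of length at least $P$. An interval of length $\ell$ contains the windows of at most $\lfloor\Lambda_{ij}\ell\rfloor$ of these packets. Thus (2) gives Hall's condition for assigning the packets to distinct slots that lie in their windows and connect $i$ to $j$. These assignments do not conflict for different pairs $(i,j)$.

In case (i), increase the entries of $\Lambda$ until all row and column sums equal $u$. By the theorems of Birkhoff and Carathéodory, we obtain entrywise
$$\Lambda\le\sum_{k=1}^K\theta_k\Pi_k,\qquad \theta_k\ge0,\quad\sum_k\theta_k=u,\quad K\le N^2,$$
where the $\Pi_k$ are permutation matrices. The bound on $u$ permits a probability vector $\phi$ with $\phi_k\ge\theta_k+2/P$ for all $k$. In Tijdeman's sequence, an interval of length $\ell\ge P$ uses $\Pi_k$ at least $\phi_k\ell-2\ge\theta_k\ell$ times. This proves (2).

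In case (ii), we may take $N=2$. Put $\theta=\max(\Lambda_{11},\Lambda_{22})$. Each diagonal entry shares a row or column with each off-diagonal entry, so $\Lambda_{12},\Lambda_{21}\le1-\theta$. Use the identity in slot $t$ if $\lfloor\theta t\rfloor>\lfloor\theta(t-1)\rfloor$, and otherwise use the transposition. An interval of length $\ell$ uses the identity either $\lfloor\theta\ell\rfloor$ or $\lceil\theta\ell\rceil$ times. Since $\ell-\lceil\theta\ell\rceil=\lfloor(1-\theta)\ell\rfloor$, condition (2) holds. $\square$

**6. Utilization thresholds.** We now assemble the preceding results.

THEOREM 6.1. *Every $N\times N$ pattern with utilization at most one is schedulable if and only if $N\le2$. For $N\ge4$,*
$$\frac12\le\rho(N,1)\le\frac{17}{18}.\tag{3}$$
*For $N\ge8$ and $P\ge1$,*
$$\frac1{18P}\le1-\rho(N,P)\le\min\left\{\frac12,\ \sqrt{\frac8P},\ \frac{2N^2}{P}\right\}\tag{4}$$
*and*
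$$\frac1{18P}\le1-\hat\rho(N,P)\le\frac1P.\tag{5}$$

PROOF. The first assertion follows from Theorem 5.3(ii) and Lemma 4.4.

Let $M$ be a positive integer, and take the starred flows in (1) to be $5M+1$ copies of $(1,4,18M)$. By Lemma 4.2, this pattern is unschedulable and has utilization $17/18+1/(18M)$. Letting $M\to\infty$ proves the upper bound in (3).

Applying Lemma 4.3 to these patterns gives unschedulable synchronous $8\times8$ patterns. Their periods are multiples of $P$, and their utilizations tend to $1-1/(18P)$. This proves the left inequalities in (4) and (5). The remaining inequalities follow from Theorems 5.1, 5.2 and 5.3(i). $\square$

REMARK 6.1. A switch with speedup two makes two matchings per slot. This amounts to doubling all periods and offsets, so Theorem 5.1 shows that such a switch can carry every pattern with $u\le1$. That conclusion can also be obtained from [6]. By Theorem 6.1, two is the least integer speedup with this property for every $N\ge3$.

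The following theorem, proved in Appendix A.3, shows that no polynomial-time criterion can replace the conjectured one unless $\mathrm P=\mathrm{NP}$.

THEOREM 6.2. *It is NP-complete to decide whether a synchronous pattern with periods in $\{2,3,6\}$ and utilization at most one is schedulable.*

**7. An example.** Take the starred flows in (1) to be two copies of $(1,4,7)$. There are then eleven flows, and the utilization is $2/3+2/7=20/21$. Every port has spare capacity and could meet all of its own deadlines in isolation. If packets were divisible, sending a fraction $1/p$ of a packet in each slot for every flow of period $p$ would meet all deadlines in the switch. Nevertheless, the two starred flows must send 36 packets in the first 126 slots, and the proof of Lemma 4.2 leaves room for only 35. In every 18-frame, output 4 has an idle slot during which input 1 is busy.

At full utilization the obstruction fits in six slots. Replace both periods 9 in (1) by 6, and let the star be one flow of period 3. Then $u=1$, and the first block contains a packet of each of $L_1$ and $L_2$. As in Lemma 4.2, one half of that block can contain no starred packet, although the starred flow requires one in each half.

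## APPENDIX

**A.1. Rounding lemma.** The argument here is that of [8], specialized to our setting.

PROOF OF LEMMA 5.1. Introduce a variable $x_a\ge0$ for each packet–frame pair $a$ of positive weight. For each packet, require its variables to sum to one. For each port–frame pair $c$, require the corresponding variables to sum to at most $b_c=F-1$. The resulting polytope is nonempty.

Repeatedly take an extreme point and perform one of the following steps:

(a) Delete a variable that equals zero.

(b) If a variable equals one, assign that packet to that frame. Delete the packet and its variables, and reduce by one each remaining bound $b_c$ in which that variable appeared.

(c) Delete a port–frame constraint that has at most $b_c+1$ remaining variables.

Each step preserves feasibility. A port–frame pair receives at most $F$ packets if its constraint is deleted, and at most $F-1$ otherwise. It remains to show that a step is available whenever some packet is unassigned.

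Suppose not. Let there be $n$ variables, $q\ge1$ packets and $m$ port–frame constraints remaining. All variables lie in $(0,1)$, and each constraint $c$ has at least $b_c+2$ of them. Each variable occurs in at most two port–frame constraints, so
$$2m\le\sum_c\sum_{a\in c}(1-x_a)\le2\sum_a(1-x_a)=2(n-q).\tag{6}$$
At an extreme point with no zero coordinate, the tight constraints have rank $n$. Hence $n\le q+m$. Equality must therefore hold throughout (6), and all $q+m$ constraint rows are linearly independent.

Equality in (6) also means that every variable occurs in both a remaining input constraint and a remaining output constraint. The input rows then have the same sum as the packet rows, namely the all-ones vector. This contradicts independence. $\square$

**A.2. The $3\times3$ switch.** The construction uses three nearly equal periods whose windows drift apart. Together they confine a flow to about one third of each of its windows. Two flows confined in this way are then forced into the same frame.

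PROOF OF LEMMA 4.4. Let $M$ be a large integer, and set
$$F=30M,\qquad p_2=66M,\qquad p_3=65M.$$
Take $F-1$ copies of $(1,1,F)$. For $r=2,3$, add the flows $(1,r,p_r)$ and $(r,1,p_r+1)$, together with $p_r-2$ copies of $(r,r,p_r-1)$. Every load is less than one, because $1/p_2+1/p_3<1/F$ and $1/(p_r+1)<1/p_r<1/(p_r-1)$. Suppose that there is a schedule.

*Step 1.* Fix $r\in\{2,3\}$ and write $p=p_r$. Call a slot an *$r$-gap* if no packet goes from input $r$ to output $r$ in it. Each $(p-1)$-frame contains exactly one $r$-gap. The flows $(1,r,p)$ and $(r,1,p+1)$ can use only $r$-gaps. Call an $r$-gap *exceptional* unless both of them use it.

The first $p(p-1)$ slots contain $p$ of these gaps and at least $p-2$ complete windows of each of the two flows. At most four of the gaps are therefore exceptional. Since $p_r(p_r-1)>1450M^2$ for both values of $r$, the interval
$$\{1440M^2+1,\ldots,1450M^2\}$$
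contains at most eight exceptional gaps in all. For large $M$, it contains a run $S$ of 200 consecutive $F$-frames with none. Number these frames $1,\ldots,200$.

Within $S$, the $r$-gaps are exactly the slots used by $(1,r,p)$, and also exactly those used by $(r,1,p+1)$. Thus, for each $q\in\{p-1,p,p+1\}$,

$$\text{every }q\text{-frame contained in }S\text{ has exactly one }r\text{-gap}.\tag{7}$$

*Step 2.* Let $s_0<\cdots<s_K$ be the $r$-gaps in frames 4 through 197. Since $2F<p-1<p+1<5F/2$, property (7) shows that $K\le100$, that $s_0$ lies in one of frames 4 through 8, and that $s_K$ lies in one of frames 193 through 197.

Let $W_q$ be the $q$-frame containing $s_0$. By (7), successive gaps lie in successive $q$-frames, so $s_k\in W_q+kq$. Thus $s_k-kp$ is within distance 100 of each of the three intervals $W_q$. These intervals have the common point $s_0$, so $s_k-kp$ is within distance 100 of
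$$I=W_{p-1}\cap W_p\cap W_{p+1}.$$

We next bound the length of $I$. Put $\tau=s_0/p$, so that $21.8M\le\tau\le22.4M$. A multiple $n(p\pm1)$ within distance $2p$ of $s_0$ is congruent to $\pm n$ modulo $p$, where $n=\tau+O(1)$ uniformly in $M$. Near $s_0$, the endpoints of the three kinds of frame therefore occur, up to $O(1)$, at the points congruent to $0$, $\tau$ and $p-\tau$ modulo $p$. The successive spacings are $\tau$, $p-2\tau$ and $\tau$, each at most $22.4M$. Hence $|I|\le22.4M+O(1)$. For large $M$, there is consequently an interval $J$ of length $23M$ such that

$$s_k\in J+kp,\qquad k=0,\ldots,K.\tag{8}$$

*Step 3.* The number $g=\gcd(p,F)$ is $6M$ when $r=2$ and $5M$ when $r=3$. As $k$ ranges from $0$ to $F/g-1\le5$, the first slot of $J+kp$ runs through all residues modulo $F$ in one class modulo $g$. Since $g+23M\le F$, one of these translates lies wholly in an $F$-frame. That frame has number at most 20.

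Now $5p_2=11F$ and $6p_3=13F$. By (8), among frames 20 through 190, every frame in some residue class modulo 11 contains a 2-gap. Likewise, every frame in some residue class modulo 13 contains a 3-gap. This range has more than 143 frames, so by the Chinese remainder theorem one frame contains both.

In that frame, input 1 sends one packet to output 2, one to output 3, and $F-1$ to output 1. This is impossible in $F$ slots. $\square$

**A.3. Complexity of the decision problem.** We reduce from two-colorability of 3-uniform hypergraphs, which is NP-complete [10]. In that problem, one must color the elements of a finite set with two colors so that each of a given family of triples contains both colors.

PROOF OF THEOREM 6.2. Every window lies in a block, and all blocks present the same problem. A schedule for one block is therefore a certificate, and the problem is in NP.

Given a family of triples, create one output for each triple. For each element belonging to $d\ge1$ triples, create inputs $a_1,\ldots,a_{2d}$, outputs $b_1,\ldots,b_{2d}$, and flows
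$$A_k=(a_k,b_k,2)\quad(1\le k\le2d),\qquad L_k=(a_k,b_{k+1},6)\quad(1\le k<2d).$$
Join the $d$ inputs of odd index, one each, to the outputs of the element's $d$ triples by flows of period 3. Call these *triple flows*. Join every other $a_k$, and every $b_k$, to a new port of its own by a *private flow* of period 3. All loads are at most one.

Suppose that a schedule exists, and consider the first block. Lemma 4.1(ii), applied at both ends of $L_k$, shows that $A_k$ and $A_{k+1}$ have the same heavy half. Color each element by this common half. The output of a triple is busy in every slot, so in each half one of its three flows uses the inner slot. By Lemma 4.1(i), the corresponding element is colored by the other half. Each triple therefore contains both colors.

Conversely, take a valid coloring and identify the colors with the two halves of a block. We schedule each half $H$ separately. Denote its outer slots by $\alpha,\beta$ and its inner slot by $\gamma$. For each triple, assign its three flows to these slots, giving $\gamma$ to an element not colored $H$.

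For an element colored $H$, let each $A_k$ use $\gamma$ and one outer slot. For odd $k$, choose the outer slot not used by the triple flow at $a_k$. No $L_k$ of this element is served in $H$.

For an element not colored $H$, serve $L_k$ at $\gamma$ when $k$ is even. For odd $k$, proceed as follows:

(a) If the triple flow at $a_k$ uses an outer slot, serve $A_k$ in the other outer slot, $L_k$ at $\gamma$, and $A_{k+1}$ at $\alpha$.

(b) If it uses $\gamma$, serve $A_k$ and $A_{k+1}$ at $\alpha$, and $L_k$ at $\beta$.

In every case, the packets at each port occupy different slots. A port with a private flow has at most two slots of $H$ occupied, so that flow can take a remaining one. Over the two halves, each $L_k$ is served once, each flow of period 3 is served once per half, and each $A_k$ is served once in each of its three windows. Repeating the block gives a schedule. $\square$
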